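\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\cU{\mathcal U}
\def\cM{\mathcal M}
\def\F{\mathscr F}
\def\Ar{\mathbf S}
\def\a{\alpha}
\def\e{\epsilon}
\def\d{\delta}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\pa{\partial}
\def\bs{\setminus}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}
\Large\textbf{Sharp sliding stability and uniqueness for the set $Y\times Y$\\ with arbitrary coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\large\textbf{Abstract.}}
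X. Liang proved that the minimal cone $Y\times Y$ is unique, and that it is stable under slidings whose boundary is a Lipschitz graph with small constant away from the singular points. Her results concern Almgren competitors and topological competitors with coefficients in $\Z_2$. We remove both the graph condition and the restriction on the group. We show that $Y\times Y$ is $(\eta,\d)$-sliding stable, in the Almgren sense and in the $G$-topological sense for every nontrivial abelian group $G$, for the whole range of the parameters. The bound on $\d$ is optimal, and only translates of the cone give equality. In particular, $Y\times Y$ is $G$-topologically minimal and $G$-topologically unique for every such $G$.

\section{Introduction}

Minimal sets in the sense of Almgren \cite{Al} are a model for soap films. Near each of its points, a 2-dimensional minimal set is described by a minimal cone \cite{Da}. There are three such cones in $\R^3$ \cite{Ta}, while in higher dimensions the list is unknown.

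Products and unions are two sources of examples. Let $Y\subset\R^2$ be the union of three half lines that meet at $120^\circ$. Liang \cite{YXY} proved that $Y\times Y$ is Almgren minimal and $\Z_2$-topologically minimal. In \cite{2T} she proved that almost orthogonal unions of 2-dimensional minimal cones are minimal, provided that each cone is \emph{unique} and \emph{sliding stable}. The second property refers to a convex domain $\cU$, obtained by shaving the unit ball to a depth $\eta$ along the cone. It says that the cone still has least area in $\bar\cU$ when its boundary may move in $\pa\cU$ by less than $\d$. The cones of $\R^3$ have both properties, for all coefficient groups \cite{stable,unique}.

The cone $Y\times Y$ is treated in \cite[Theorems 6.7 and 7.4]{Li}, with two restrictions. First, the topological statements are obtained only for the group $\Z_2$. Second, stability is obtained in a weak form, called $(\eta,\d,\nu,L)$-stability: away from the six singular points the new boundary must be an $L$-Lipschitz graph, and the proof needs $L$ small and $\eta<4\cdot10^{-4}$. Whether the unrestricted $(\eta,\d)$-stability holds is left open in \cite[Section 5]{Li}. More recently, Huang, Liang and Zhang \cite{HLZ} extended the Almgren minimality of $Y\times Y$ to products of two simplex cones, again with mod 2 chains and a fixed boundary.

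In this article we remove both restrictions. Let $Z=Y\times Y\subset\R^4\subset\R^n$. The definitions are recalled in Section 2.

\begin{thm}\label{main}
Let $n\ge4$, let $0<\eta\le\frac1{10}$, and let $G\ne\{0\}$ be an abelian group. Let $\cU$ be the $\eta$-convex domain of $Z$, and set $R_1=\sqrt{1-(1-\eta)^2}$.

$1^\circ$ If $0<\d\le R_1$, then every $(\eta,\d)$-Almgren or $(\eta,\d)$-$G$-topological sliding competitor $F$ for $Z$ satisfies
\begin{equation}\label{ineq}
\H^2(F)\ge\H^2(Z\cap\bar\cU).
\end{equation}

$2^\circ$ If equality holds, then $F$ is the union of $(Z+z_0)\cap\bar\cU$, for some $z_0\in\R^n$, and an $\H^2$-null set.

$3^\circ$ If $\d>R_1$, then \eqref{ineq} fails in both classes.
\end{thm}

The definitions in \cite{Li} require $\eta<\frac1{10}$ and $\d<R_1$, so all their parameters are covered.

\begin{thm}\label{uniq}
For every $n\ge4$ and every abelian group $G\ne\{0\}$, the cone $Z$ is $G$-topologically minimal and $G$-topologically unique in $\R^n$.
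\end{thm}

As in \cite{YXY,Li}, we extract from a competitor a $3\times3$ array of chains whose rows and columns add up to zero. In those papers the areas of nine projections of these chains are then added. For a general group this overcounts, because all nine chains may overlap. For a general sliding boundary the projected areas are also out of control. We use two other estimates.

In the central part of $\cU$ we count intersections with translates of $Z$, and give each intersection the weight $0$, $\frac12$ or $1$ according to its coefficient. This weight is a subadditive function on a group, of the kind used by Gomory \cite{Go} in integer programming. The rest of $\cU$ consists of six caps. There we slice, and apply to each slice a variant of the paired calibrations of Lawlor--Morgan \cite{LM} and Brakke \cite{Br}, designed to use only the area that the first estimate leaves over. Both pointwise bounds reduce to bounds on operator norms, as in the mod 2 argument of \cite{HLZ}.

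Section 2 contains the definitions. In Section 3 we replace competitors by polyhedral chains, and in Section 4 we prove the two estimates. Stability and its sharpness are proved in Section 5. The case of equality and uniqueness are treated in Section 6.

\section{Definitions and preliminaries}

\noindent\textbf{Some notation.}
Write $\R^n=P_1\times P_2\times P_3$, where $P_1,P_2$ are oriented planes and $P_3=\R^{n-4}$, and write points as $z=(p,q,w)$. Let $a_1,a_2,a_3\in P_1$ be unit vectors with sum zero, in counterclockwise order, and let $x_k$ be $a_k$ rotated by $\frac\pi2$. Define $b_l,y_l\in P_2$ in the same way. Indices are taken modulo 3. Set
$$Y_1=\bigcup_k\R_+a_k,\quad Y_2=\bigcup_l\R_+b_l,\quad H_{kl}=\R_+a_k+\R_+b_l,\quad Z=\bigcup_{k,l}H_{kl}.$$
The numbers
$$\e_{ik}=\tfrac2{\sqrt3}\la x_i,a_k\ra=\tfrac2{\sqrt3}\la y_i,b_k\ra\in\{0,1,-1\}$$
vanish exactly when $i=k$, and their sum over either index is zero.

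A vector $v$ also denotes the function $\la v,\cdot\ra$, so that $\{a_k>s\}$ is a half space. Set $h_1=\max_ka_k$ and $h_2=\max_lb_l$. Then
\begin{equation}\label{pyth}
|z|^2=h_1(z)^2+h_2(z)^2+\dist(z,Z)^2.
\end{equation}
The sets $T_s=P_1\cap\{h_1<s\}$ and $T'_s=P_2\cap\{h_2<s\}$ are equilateral triangles of perimeter $6\sqrt3\,s$. A \emph{product plane} is a plane spanned by a vector of $P_1$ and a vector of $P_2$. For a closed set $F$, we denote by $F^*$ the support of $\H^2\llcorner F$, and we call $F$ reduced if $F=F^*$.

\subsection{The convex domain}

Fix $0<\eta\le\frac1{10}$, and set
$$r=1-\eta,\quad c=1-\sqrt\eta,\quad R_1=\sqrt{1-r^2},\quad R_3=\sqrt{r^2-c^2},\quad s_0=r/\sqrt2 .$$
Then $R_1<R_3<s_0<c$ and $s_0>\frac35$. The $\eta$-convex domain of \cite[Definition 3.1]{Li} is
$$\cU=B(0,1)\cap W,\qquad W=\{h_1^2+h_2^2<r^2,\ h_1<c,\ h_2<c\}.$$
With $Q(a,b)=\max(a,R_3)^2+\max(b,R_3)^2$, we have $W=\{Q(h_1,h_2)<r^2\}$. Set
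$$m=\H^2(Z\cap\bar\cU),\qquad W_{kl}=\bar\cU\cap\{Q(a_k,b_l)=r^2\}\subset\pa W.$$
The graph $\pa Z:=Z\cap\pa\cU$ has nine edges $\ell_{kl}=H_{kl}\cap\pa\cU\subset W_{kl}$. We orient $\ell_{kl}$ from $ca_k$ to $cb_l$.

The function $\a(t)=\sqrt{r^2-t^2}$ is a decreasing involution of $(R_3,c)$ that fixes $s_0$. It preserves the open interval
$$J=\{s\in(R_3,c):\ s>\tfrac35,\ \a(s)>\tfrac35\}\ni s_0.$$
For $s\in J$ and $t=\a(s)$, the definitions give
\begin{gather}
m=9st+9\int_s^c\a+9\int_t^c\a,\label{area}\\
W_{kl}\subset\{a_k\ge s\}\cup\{b_l\ge t\},\qquad \bar W\cap\{h_2>t\}\subset\{h_1<s\}.\label{corner}
\end{gather}
Since $|a_i+a_k|=1$ for $i\ne k$, we also have:
\begin{equation}\label{caps}
\text{in }\bar B(0,\tfrac65)\text{, at most one }a_k\text{ and at most one }b_l\text{ exceed }\tfrac35.
\end{equation}

\begin{lem}\label{geom}
$1^\circ$ If $z\in\pa\cU$ and $\dist(z,\ell_{kl})<R_1$, then $z\in W_{kl}$.

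$2^\circ$ If $h_1(z_0)\le R_3$ and $h_2(z_0)\le R_3$, then $\H^2((Z+z_0)\cap\bar W)=m$.
\end{lem}

\begin{proof}
$1^\circ$ By \eqref{pyth}, $|z|^2<r^2+R_1^2=1$, hence $z\in\pa W$. For $i\ne k$ and $j\ne l$ we have $a_i(z),b_j(z)<R_1<R_3$. Thus $Q(a_k,b_l)=Q(h_1,h_2)=r^2$ at $z$.

$2^\circ$ On $z_0+H_{kl}$ we again have $Q(h_1,h_2)=Q(a_k,b_l)$. So the part of this quadrant in $\bar W$ has area $\frac m9-c\,a_k(z_0)-c\,b_l(z_0)+a_k(z_0)b_l(z_0)$. Sum over $k$ and $l$.
\end{proof}

\subsection{Competitors}

We follow \cite[Sections 2, 3 and 7]{Li}.

\begin{defn}\label{top}
Let $B$ be a bounded convex open set. A closed set $E\subset\R^n$ is a $G$-topological competitor for $Z$ in $B$ if $E\bs B=Z\bs B$, and if every topological $(n-3)$-sphere $S\subset\R^n\bs(B\cup Z)$ that is nonzero in $H_{n-3}(\R^n\bs Z;G)$ is nonzero in $H_{n-3}(\R^n\bs E;G)$.

The cone $Z$ is $G$-topologically minimal if $\H^2(E\cap B)\ge\H^2(Z\cap B)$ for all such $B$ and $E$. It is $G$-topologically unique if, in addition, equality for a reduced $E$ implies $E=Z$.
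\end{defn}

\begin{rem}\upshape
As in \cite[Definition 2.6]{Li}, the spheres need not be round, and we use this. We read ``$S$ is nonzero'' as ``$g[S]\ne0$ for some $g\in G$''. The proof is the same if $g\ne0$ is prescribed.

In \cite{Li}, competitors are also taken relative to a bounded domain $U\supset\bar B$. For uniqueness it suffices to consider one convex $U$ that contains $0$ \cite[Proposition 7.2]{Li}. Such a competitor, completed by $Z\bs U$, satisfies Definition \ref{top}: use a radial homeomorphism $U\to\R^n$ that is the identity near $\bar B$.
\end{rem}

\begin{defn}\label{slide}
Let $\d>0$. A $\d$-sliding deformation is a continuous family of maps $\varphi_t:\bar\cU\to\bar\cU$, $0\le t\le1$, such that $\varphi_0=id$, $\varphi_1$ is Lipschitz, $\varphi_t(\pa\cU)\subset\pa\cU$, and $|\varphi_t(z)-z|<\d$ for $z\in\pa Z$.

An $(\eta,\d)$-$G$-topological sliding competitor is a set $\varphi_1(E\cap\bar\cU)$, where $E$ is a $G$-topological competitor for $Z$ in $\cU$. An $(\eta,\d)$-Almgren sliding competitor is a compact Hausdorff limit of sets $\varphi_1(Z\cap\bar\cU)$.
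\end{defn}

Apart from classical facts, we use only the following approximation theorem.

\begin{thm}[Feuvrier {\cite[Theorem 3]{Fv}}]\label{feu}
Let $F\subset\R^n$ be compact with $\H^2(F)<\infty$, let $\omega:\R^n\to[1,2]$ be continuous, and let $\varepsilon>0$. There is a Lipschitz map $f:\R^n\to\R^n$ with $\|f-id\|_\infty\le\varepsilon$ such that $f(F)$ is a finite union of faces of dimension at most 2 of a polyhedral complex, and
$$\int_{f(F)}\omega\,d\H^2\le(1+\varepsilon)\int_F\omega\,d\H^2.$$
\end{thm}

\section{Reduction to polyhedral chains}

\subsection{One class for all groups}

Set $A=\R/\Z$.

\begin{defn}
Let $\F$ be the class of compact sets $F\subset\bar\cU$ with the following property. For every open set $O\supset F$, there are $\tau\in A\bs\{0\}$ and a continuous map $\g:\pa Z\to O$ such that $\g(\ell_{kl})\subset W_{kl}$ for all $k,l$, and $\g_*(\zeta\otimes\tau)=0$ in $H_1(O;A)$ for all $\zeta\in H_1(\pa Z;\Z)$.
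\end{defn}

We will prove $1^\circ$ and $2^\circ$ of Theorem \ref{main} for all $F\in\F$.

\begin{pro}\label{class}
If $G\ne\{0\}$ and $\d\le R_1$, then all the sliding competitors of Definition \ref{slide} belong to $\F$.
\end{pro}

\begin{proof}
We argue by duality, as \cite[Proposition 5.1]{Li} does for $\Z_2$. Let $E$ be a $G$-topological competitor in $\cU$, and let $K$ be a compact polyhedral neighborhood of $E\cap\bar\cU$. Let $d\Z$, $d\ge0$, be the group generated by the integers $\theta(\zeta)$, where $\theta\in{\rm Hom}(H_1(K;\Z),\Z)$ and $\zeta\in H_1(\pa Z;\Z)$. We claim that $d\ne1$.

Otherwise the Smith normal form gives $\theta$ and $\zeta$ with $\theta(\zeta)=1$. By Alexander duality, $\theta$ is the linking number with an integral polyhedral $(n-2)$-cycle $\Sigma$ in $\R^n\bs K$. In general position, $\Sigma$ meets $Z\bs\cU$ transversally at finitely many points, which are interior to the quadrants and lie outside $\bar\cU$. Remove from $\Sigma$ a small disk around each of them. Join the oriented boundaries of these disks by thin tubes in the connected set $\R^n\bs(Z\cup\bar\cU)$. This gives a topological sphere $S$, homologous in that set to their sum. Hence $S$ bounds an integral chain in $\R^n\bs E$.

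On the other hand, the infinite cone over $\zeta$ is a locally finite cycle in $Z$, and its part outside $\cU$ has boundary $\pm\zeta$. So it meets the removed disks with total intersection number $\pm\theta(\zeta)=\pm1$. That is, it links $S$ once. Therefore $g[S]\ne0$ in $H_{n-3}(\R^n\bs Z;G)$ for every $g\ne0$. This contradicts Definition \ref{top} and proves the claim.

Choose $\tau\in A\bs\{0\}$ with $d\tau=0$. In $H_1(K;\Z)$, each $\zeta$ is the sum of a multiple of $d$ and a torsion element. Since $A$ is divisible, $\zeta\otimes\tau=0$ in $H_1(K;A)$.

Now let $F=\varphi_1(E\cap\bar\cU)\subset O$. Extend $\varphi_1$ continuously to $\R^n$, choose $K\subset\varphi_1^{-1}(O)$, and take $\g=\varphi_1|_{\pa Z}$. By Lemma \ref{geom}, $F\in\F$. Finally, $E=Z$ is allowed, and $\F$ is closed under Hausdorff limits by its definition. This covers Almgren sliding competitors.
\end{proof}

\subsection{Fillings}

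Let $\Lambda$ be the group of triples in $A^3$ with sum zero. Let $\cM$ be the group of $3\times3$ matrices whose rows and columns belong to $\Lambda$. Given $\tau\in A\bs\{0\}$, set
$$e_k=(\e_{ik}\tau)_i\in\Lambda,\qquad e_{kl}=(\e_{ik}\e_{jl}\tau)_{i,j}\in\cM.$$
The elements $\pm e_k$ are the permutations of $(\tau,-\tau,0)$.

\begin{defn}
A filling consists of an element $\tau\in A\bs\{0\}$, nine polygonal paths $\g_{kl}$, whose initial point depends only on $k$ and whose final point depends only on $l$, and a finite sum $\G=\sum_\s M^\s\s$ of oriented affine triangles, with $M^\s\in\cM$, such that
$$\pa\G=\sum_{k,l}e_{kl}\g_{kl}$$
as chains of affine simplices. Its support is the union of the triangles and the paths.

A sequence of fillings $\G_\nu$ is admissible if, for some $\varepsilon_\nu\to0$ and all large $\nu$, the support of $\G_\nu$ lies in $B(0,\frac65)$ and within distance $\varepsilon_\nu$ of $W$, and each of its paths $\g_{kl}$ lies within distance $\varepsilon_\nu$ of $W_{kl}$.
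\end{defn}

The triangles may overlap, and $\tau$ may depend on $\nu$. We set $\Ar(\G)=\sum_\s\H^2(\s)$, and let $V_\G$ be the sum of the multiplicity one varifolds of the triangles; see \cite{All} for varifolds. Exchanging $P_1$ and $P_2$, transposing the matrices and reversing orientations preserves these notions. So each statement below has a symmetric version.

\begin{rem}\label{push}\upshape
Let $f:\R^n\to\R^n$ be smooth. Subdivide a filling $\G$ repeatedly at midpoints, and apply $f$ to the vertices. This gives fillings whose supports and paths converge to the images under $f$, and whose varifolds converge to $f_\#V_\G$.
\end{rem}

\begin{pro}\label{approx}
Let $F\in\F$ have finite measure, and let $\omega:\R^n\to[1,2]$ be continuous. There is an admissible sequence whose supports accumulate only in $F$, such that
$$\limsup_\nu\int\omega\,d\|V_{\G_\nu}\|\le\int_F\omega\,d\H^2.$$
\end{pro}

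\begin{proof}
Take $f$ from Theorem \ref{feu}, and a retraction $\varrho$ of an open neighborhood $O'$ of $f(F)$ onto $f(F)$ that moves points by at most $\varepsilon$. Take $\tau$ and $\g$ for $O=f^{-1}(O')$. Triangulate $f(F)$ with mesh less than $\varepsilon$, and replace $\varrho\circ f\circ\g$ by a simplicial approximation. The image $\g_{kl}$ of $\ell_{kl}$ lies within $3\varepsilon$ of $W_{kl}$.

Each $\sum_{k,l}\e_{ik}\e_{jl}\ell_{kl}$ is a cycle. So the $(i,j)$ entry of $\sum e_{kl}\g_{kl}$ bounds a simplicial $A$-chain in $f(F)$. Choose such chains for $i,j\le2$, and define the other five by making rows and columns add up to zero. This is a filling in which each triangle of $f(F)$ occurs at most once. Let $\varepsilon\to0$.
\end{proof}

\section{Weighted estimates for the measure}

For a given $\tau\ne0$, define $N:A\to\{0,\frac12,1\}$ by
$$N(0)=0,\qquad N(\tau)=1,\qquad N(g)=\tfrac12\ \text{ otherwise}.$$
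If a finite sum equals $\tau$, then one term is $\tau$ or two terms are nonzero. Hence
\begin{equation}\label{sub}
\sum g_i=\tau\quad\Longrightarrow\quad\sum N(g_i)\ge1.
\end{equation}
Note that $N$ need not be even. For $\lambda\in\R$ and $g\in A$, set $[\lambda,g]=|\lambda|\,N(\sgn(\lambda)g)$. This is a sublinear function of $\lambda$.

To a simple 2-vector $u\wedge v$ we associate the linear map
$$\xi(u\wedge v):P_2\to P_1,\qquad y\mapsto\la v,y\ra\pi_1u-\la u,y\ra\pi_1v,$$
where $\pi_1$ is the projection onto $P_1$. For $u\in P_1$ and $v\in P_2$ we denote it by $u\otimes v$. We write $\xi_P$ or $\xi_\s$ when $u\wedge v$ is the unit 2-vector of an oriented plane $P$ or triangle $\s$. Then $\la x_i,\xi_\s y_j\ra$ is the signed Jacobian on $\s$ of the map $(x_i,y_j)$, and the operator norm satisfies $\|\xi_\s\|\le1$.

For $M\in\cM$, $C\in\Lambda$ and $u\in P_1$, set
$$\Psi_M(\xi)=\frac13\sum_{i,j}[\la x_i,\xi y_j\ra,M_{ij}],\qquad n_C(u)=\frac12\sum_i[\la x_i,u\ra,C_i].$$

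\subsection{Intersections with translates of the cone}

\begin{pro}\label{crofton}
Let $\G$ be a filling, and let $s_1,t_1>0$ be such that
\begin{equation}\label{out}
\g_{kl}\subset O_{kl}:=\{a_k>s_1\}\cup\{b_l>t_1\}\quad\text{for all }k,l.
\end{equation}
Then for almost every $(s,t)\in(0,s_1)\times(0,t_1)$ there are functions $\Theta_\s$ such that
$$9st\le\sum_\s\int_\s\Theta_\s\,d\H^2,$$
and such that, with $M=M^\s$ and $\xi=\xi_\s$:

$1^\circ$ $\Theta_\s\le\Psi_M(\xi)$ on $\{h_1<s,\ h_2<t\}$;

$2^\circ$ $\Theta_\s\le n_C(\xi y_l)$ on $\{h_1<s,\ b_l>t\}$, where $C$ is the $l$-th column of $M$, and symmetrically on $\{a_k>s,\ h_2<t\}$;

$3^\circ$ $\Theta_\s\le\frac34\|\xi\|$ on $\{h_1>s,\ h_2>t\}$.

\noindent These sets cover $\H^2$-almost all of each triangle.
\end{pro}

\begin{proof}
The last assertion fails only for finitely many $s$ and $t$. Intersections will be counted after projection to $\R^4=P_1\times P_2$. For $z\in T_{s_1}\times T'_{t_1}$ in general position, set
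$$I_z(\G)=\sum_{i,j}\ \sum_{\s\text{ meets }z+H_{ij}}\sgn\la x_i,\xi_\s y_j\ra\,M^\s_{ij}.$$
Up to one global sign convention, the signs are the intersection numbers with $z+H_{ij}$, oriented by $a_i\wedge b_j$. We claim that
\begin{equation}\label{index}
I_z(\G)=\tau\quad\text{for almost every }z\in T_{s_1}\times T'_{t_1}.
\end{equation}

First, $I_z$ vanishes on $\cM$-cycles. Indeed, a cycle is a boundary, and $\pa H_{ij}=\R_+a_i-\R_+b_j$. So the boundary of a 3-simplex meets $z+H_{ij}$ with an intersection number of the form $d_i-d'_j$, and $\sum_{i,j}(d_i-d'_j)M_{ij}=0$ for $M\in\cM$.

Next take $R>s_1+t_1$, and let $\G^0=\sum e_{kl}\Delta_{kl}$, where $\Delta_{kl}$ is the triangle with vertices $0,Ra_k,Rb_l$. Its outer edge lies in $O_{kl}$. Join $Ra_k$ to the initial point of the $\g_{kl}$ by a segment in $\{a_k>s_1\}$, and $Rb_l$ to their final point by a segment in $\{b_l>t_1\}$. The two segments, the outer edge and $\g_{kl}$ form a loop, which bounds an integral chain $D_{kl}$ in the contractible set $O_{kl}$. The segments cancel in $\sum e_{kl}\pa D_{kl}$, so $\G-\G^0-\sum e_{kl}D_{kl}$ is a cycle.

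The $(i,j)$ entry of $e_{kl}$ vanishes unless $i\ne k$ and $j\ne l$, and in that case $z+H_{ij}$ misses $O_{kl}$. Hence $I_z(e_{kl}D_{kl})=0$ and $I_z(\G)=I_z(\G^0)$.

A generic translate $p+Y_1$ meets $Y_1$ exactly once: if $p$ lies between $a_1$ and $a_2$, only its arm in the direction $a_3$ leaves that sector, and it crosses one arm of $Y_1$. So $Z\cap(z+Z)$ is a single point of some $H_{kl}\cap(z+H_{ij})$, with $i\ne k$ and $j\ne l$. This point is outside $O_{kl}$, hence in $\Delta_{kl}$. It contributes $(\e_{ik}\e_{jl})^2\tau=\tau$, which proves \eqref{index}.

By \eqref{sub} and \eqref{index},
\begin{equation}\label{count}
\sum_{i,j}\ \sum_{\s\text{ meets }z+H_{ij}}N\big(\sgn\la x_i,\xi_\s y_j\ra\,M^\s_{ij}\big)\ge1.
\end{equation}
For almost every $(s,t)$ this holds at almost every $z\in\pa T_s\times\pa T'_t$, a set of area $108st$. We integrate over this set.

On the side $\{a_k=s\}$ of $T_s$, arclength equals $|dx_i|$ if $k=i$, and $2|dx_i|$ otherwise. Let $\rho_i(p)$ count the points of $\pa T_s\cap(p-\R_+a_i)$, with weight 1 on the side $\{a_i=s\}$ and weight 2 elsewhere. Define $\rho'_j(q)$ likewise. By the area formula, \eqref{count} gives the required inequality with
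$$\Theta_\s(p,q,w)=\frac1{12}\sum_{i,j}\rho_i(p)\rho'_j(q)\,[\la x_i,\xi_\s y_j\ra,M^\s_{ij}].$$
We have $\rho_i=2$ in $T_s$ and $\rho_i\le3$ everywhere. If $a_k(p)>s$, then $\rho_i(p)=0$ for $i\ne k$. The same holds for $\rho'_j$, and $1^\circ$--$3^\circ$ follow.
\end{proof}

\subsection{A calibration for the slices}

For $C\in\Lambda$, define a norm on $P_1$ by
$$\phi_C(u)=\begin{cases}|u|&\text{if }C=0,\\[2pt]
\max\big(\frac12|u|,\frac{\sqrt3}2|\la x_k,u\ra|\big)&\text{if }C=\pm e_k,\\[2pt]
\frac1{\sqrt3}|u|&\text{otherwise.}\end{cases}$$
The next lemma says that the classical lower bound for a network joining the sides of an equilateral triangle survives when the edges that carry a cycle are counted with these smaller norms.

\begin{lem}\label{planar}
Let $\sum_\s C^\s\s$ be a 1-cycle in $P_1$, where the $\s$ are finitely many oriented segments, with vectors $\vec\s$, and $C^\s\in\Lambda$ may be zero. Let $a>0$, and suppose that a component of $\bigcup\s$ meets the three half planes $\{a_k\ge a\}$. Then
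$$\sum_\s\phi_{C^\s}(\vec\s)\ge3a.$$
\end{lem}

\begin{proof}
Discard the other components; what remains is still a cycle. Regard the union as a planar graph $X$. Let $\beta:P_1\bs X\to\Lambda$ be the winding number of the cycle. It vanishes on the unbounded component.

Let $p_k$ be a vertex at which $a_k$ is maximal on $X$. There are three arcs in $X$, possibly degenerate, that join one point to $p_1,p_2,p_3$ and are otherwise disjoint. Prolong them by the rays $p_k+\R_+a_k$. Apart from their origins, these rays miss $X$ and each other. The three prolonged arcs cut the plane into three regions. Let $\Omega_k$ be the one that is not bordered by the $k$-th arc.

The points $v_k=x_k/\sqrt3$ form a triangle with unit sides, and $v_{k-1}-v_{k+1}=a_k$. Off $X$ and the rays, define a locally constant function with values in this triangle by
$$\pi=\begin{cases}v_i&\text{on }\Omega_i\cap\{\beta=0\},\\
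-\frac12v_k&\text{where }\beta=\pm e_k,\\
0&\text{elsewhere.}\end{cases}$$
For an oriented edge or ray $\iota$, let $j_\iota$ be the value of $\pi$ on its left minus the value on its right. At each vertex the outgoing $j_\iota$ add up to zero, and on the $k$-th ray $j_\iota=a_k$. Summation by parts gives
\begin{equation}\label{flux}
\sum_{\iota\subset X}\la j_\iota,\vec\iota\,\ra=\sum_k\la a_k,p_k\ra\ge3a.
\end{equation}

It remains to check that $\la j_\iota,\vec\iota\,\ra\le\sum_{\s\supset\iota}\phi_{C^\s}(\vec\iota\,)$. We always have $|j_\iota|\le1$ and $\phi_C\ge\frac12|\cdot|$. So we may suppose that $\iota$ lies in only one segment, whose coefficient $C$ is nonzero. Then $\beta$ jumps by $\pm C$ across $\iota$. If $\beta\ne0$ on both sides, then $|j_\iota|\le\frac12$. Otherwise the two values of $\beta$ are $0$ and $\pm C$. If $C=\pm e_k$, then $\pm j_\iota=v_i+\frac12v_k$, which is $\pm\frac12a_k$ or $\frac{\sqrt3}2x_k$. For any other $C$, we have $|j_\iota|=1/\sqrt3$. The bound holds in each case.
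\end{proof}

\subsection{Pointwise bounds}

Let $u\in P_1$ be a unit vector. After permuting the indices and possibly replacing $u$ by $-u$, we can write
\begin{equation}\label{normal}
(\la x_i,u\ra)_i=(s_1,s_2,-s_1-s_2),\qquad s_1,s_2\ge0.
\end{equation}
Since $\sum_i\la x_i,u\ra^2=\frac32$, we have
\begin{equation}\label{unit}
3=3(s_1+s_2)^2+(s_1-s_2)^2=(2s_1+s_2)^2+3s_2^2.
\end{equation}
This normalization is harmless below, because $[-\lambda,g]=[\lambda,-g]$, and because $\cM$, $\Lambda$ and $\{\pm e_k\}_k$ are invariant under permutations and change of sign.

\begin{lem}\label{inner}
For unit vectors $u\in P_1$, $v\in P_2$ and all $M\in\cM$, we have $\Psi_M(u\otimes v)\le1$. The inequality is strict if $s_1,s_2$ in \eqref{normal} are positive and distinct.
\end{lem}

\begin{proof}
Normalize $v$ in the same way, with numbers $t_1,t_2\ge0$. Then
$$3\Psi_M(u\otimes v)=\sum_{k,l\le2}d_{kl}s_kt_l,$$
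where
$$d_{kl}=N(M_{kl})+N(-M_{k3})+N(-M_{3l})+N(M_{33}).$$
We may suppose that $d_{11}$ is the largest of the four numbers $d_{kl}\in\frac12\Z$.

If $d_{11}=4$, then $M_{11}=-M_{13}=-M_{31}=M_{33}=\tau$, and the other five entries vanish. The sum is $(2s_1+s_2)(2t_1+t_2)$. By \eqref{unit} it is at most 3, and less than 3 if $s_2>0$.

If $d_{11}=\frac72$, then three of $M_{11},-M_{13},-M_{31},M_{33}$ equal $\tau$ and the fourth is nonzero. Write
$$d_{12}=\big(N(-M_{13}-M_{11})+N(-M_{13})\big)+\big(N(M_{33}+M_{31})+N(M_{33})\big).$$
One of the two brackets is $N(0)+N(\tau)=1$. The other is at most $\frac32$, since $M_{11}$ and $M_{31}$ are nonzero. Thus $d_{12}\le\frac52$, and likewise $d_{21}\le\frac52$, while $d_{22}\le\frac72$.

In this case, and also when $d_{11}\le3$, the sum is at most
$$3(s_1+s_2)(t_1+t_2)+\tfrac12|s_1-s_2||t_1-t_2|\le\sqrt3\,\sqrt{3(s_1+s_2)^2+\tfrac14(s_1-s_2)^2},$$
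by the Cauchy--Schwarz inequality and \eqref{unit} for $v$. This is at most 3, and less than 3 if $s_1\ne s_2$.
\end{proof}

In a cap the two estimates will be added. So we set
$$\Phi_{C,l}(\xi)=n_C(\xi y_l)+\phi_C(\xi b_l).$$

\begin{lem}\label{outer}
For unit vectors $u\in P_1$, $v\in P_2$ and all $C\in\Lambda$, we have $\Phi_{C,l}(u\otimes v)\le1$. The inequality is strict if $v=y_l$.
\end{lem}

\begin{proof}
Since $\phi_C$ is a norm and $(b_l,y_l)$ is orthonormal, it is enough to show that $n_C(u)^2+\phi_C(u)^2\le1$ for all unit $u$. This is clear if $C=0$.

Let $C=\pm e_k$ and $u=\lambda a_k+\lambda'x_k$. The two vectors $x_i$, $i\ne k$, are $\pm\frac{\sqrt3}2a_k-\frac12x_k$. Hence
$$n_C(u)^2+\phi_C(u)^2\le\max(\tfrac34\lambda^2,\tfrac14\lambda'^2)+\max(\tfrac14,\tfrac34\lambda'^2)\le1.$$

For any other $C$, \eqref{normal} gives $2n_C(u)=\sum_{k\le2}s_k\big(N(C_k)+N(-C_3)\big)$. A bracket can equal 2 only if $C$ is a permutation of $(\tau,-\tau,0)$. So $n_C(u)\le\frac34(s_1+s_2)\le\frac34$, and $\frac9{16}+\frac13<1$.
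\end{proof}

Let $\Psi^*(\xi)$ be the maximum of $\frac34\|\xi\|$, of all $\Psi_M(\pm\xi)$, of all $\Phi_{C,l}(\pm\xi)$, and of the symmetric versions of the latter, over all $\tau$. As $N$ takes three values, only finitely many functions occur. So $\Psi^*$ is continuous, even and positively homogeneous.

\begin{pro}\label{point}
For every plane $P$ we have $\Psi^*(\xi_P)\le1$, and equality implies that $P$ is a product plane.
\end{pro}

\begin{proof}
Let $\Psi$ be one of the functions in the maximum. It is sublinear, so there is a linear form $L\le\Psi$ with $L(\xi_P)=\Psi(\xi_P)$. In suitable orthonormal bases $(u_1,u_2)$ of $P_1$ and $(v_1,v_2)$ of $P_2$,
$$L(\xi)=\lambda_1\la u_1,\xi v_1\ra+\lambda_2\la u_2,\xi v_2\ra,\qquad\lambda_1\ge\lambda_2\ge0.$$
Lemmas \ref{inner} and \ref{outer} give $\lambda_1\le1$. Their strict cases give $\lambda_2<1$: otherwise each unit $u$, and each unit $v$, would belong to a pair with $L(u\otimes v)=1$.

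The number $\theta_i=\la u_i,\xi_Pv_i\ra$ is the scalar product of $u_i\wedge v_i$ with the unit 2-vector of $P$. So $\theta_1\le1$, and $\theta_1+\theta_2\le1$ by Wirtinger's inequality. Thus
$$L(\xi_P)=(\lambda_1-\lambda_2)\theta_1+\lambda_2(\theta_1+\theta_2)\le\lambda_1\le1.$$
Equality forces $\theta_1=1$, and then $P$ is spanned by $u_1$ and $v_1$.
\end{proof}

In Proposition \ref{crofton} we have $\Theta_\s\le\Psi^*(\xi_\s)$ almost everywhere. Therefore
\begin{equation}\label{rect}
\text{\eqref{out} implies }\quad\int\Psi^*(\xi_P)\,dV_\G(z,P)\ge9s_1t_1.
\end{equation}

\section{Stability for $Y\times Y$}

\subsection{The lower bound}

Fix $l$. If the hyperplane $\{b_l=t\}$ contains no vertex of a filling, we denote by $\s_t$ the oriented slice of $\s$ by this hyperplane. Let $C^\s$ be the $l$-th column of $M^\s$.

\begin{lem}\label{slices}
Let $(\G_\nu)$ be admissible, let $s\in J$, let $I\subset(s,c)$ be a compact interval, and let $\kappa>0$. For $\nu$ large and all but finitely many $t\in I$, the slices of $\G_\nu$ have two properties: $\sum C^\s\s_t$ is a cycle, and some component of $\bigcup\s_t$ meets the three sets $\{a_k\ge\a(t)-\kappa\}$.
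\end{lem}

\begin{proof}
We may suppose that $\kappa<R_3$. Let $z\in W_{kj}$ satisfy $b_l(z)=t\in I$. By \eqref{corner}, $h_1(z)<\a(s)$, and hence $b_j(z)\ge s$. So $j=l$ by \eqref{caps}, and then $a_k(z)=\a(t)$. Moreover, $b_l=c$ on $\bigcap_kW_{kl}$, because some $a_k$ is nonpositive at each point. In the same way $a_k=c$, and so $b_l\le R_3$, on $\bigcap_jW_{kj}$.

By compactness, the following holds for large $\nu$ and all $t\in I$. The paths $\g_{kj}$ with $j\ne l$ miss $\{b_l=t\}$. The path $\g_{kl}$ starts below this hyperplane, ends above it, and meets it only where $a_k\ge\a(t)-\kappa$.

Thus, away from the levels of the vertices,
$$\pa\sum M^\s\s_t=\pm\sum_ke_{kl}D_k,$$
where $D_k$ is an integral 0-chain of degree 1 in $\{a_k\ge\a(t)-\kappa\}$. The $l$-th column of $e_{kl}$ is zero, which gives the first property.

For a component of the slice of the support, let $d_k$ be the degree of the part of $D_k$ that it contains. Then $\sum_kd_ke_{kl}=0$, that is, $d_1\tau=d_2\tau=d_3\tau$. The sum of $d_1\tau$ over all components is $\tau\ne0$. So on some component all three $d_k$ are nonzero. This component is not a single point, because $\sum_ka_k=0$, so it is a component of $\bigcup\s_t$.
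\end{proof}

\begin{pro}\label{lower}
Every admissible sequence satisfies
$$\liminf_\nu\Ar(\G_\nu)\ge\liminf_\nu\int\Psi^*(\xi_P)\,dV_{\G_\nu}\ge m.$$
\end{pro}

\begin{proof}
The first inequality follows from Proposition \ref{point}. Fix a compact interval $I\subset(s_0,c)$, and $\kappa\in(0,R_3)$ with $\a(\min I)<s_0-3\kappa$. For large $\nu$, \eqref{corner} shows that \eqref{out} holds with $s_1=t_1=s_0-\kappa$. Apply Proposition \ref{crofton} with some $s,t\in(s_0-2\kappa,s_0-\kappa)$. We get
\begin{equation}\label{first}
\sum_\s\int_\s\Theta_\s\,d\H^2\ge9(s_0-2\kappa)^2.
\end{equation}

Choose a positive orthonormal basis $(u,v)$ of the plane of $\s$ with $u\perp b_l$. Then $u$ is tangent to the slices, and $\xi_\s b_l=\la v,b_l\ra\pi_1u$. By Lemma \ref{slices}, Lemma \ref{planar} applies to the projections of the slices to $P_1$. So the coarea formula gives
\begin{equation}\label{second}
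\sum_\s\int_{\s\cap\{b_l\in I\}}\phi_{C^\s}(\xi_\s b_l)\,d\H^2=\int_I\sum_\s\phi_{C^\s}(\pi_1\vec\s_b)\,db\ge3\int_I(\a-\kappa).
\end{equation}

On the support of $\G_\nu$, for large $\nu$, the condition $b_l\in I$ implies $h_1<s_0-2\kappa<s$, and of course $b_l>t$. Hence in this slab the integrands of \eqref{first} and \eqref{second} add up to at most $\Phi_{C^\s,l}(\xi_\s)\le\Psi^*(\xi_\s)$. The symmetric statements hold in the slabs $\{a_k\in I\}$. By these facts and \eqref{caps}, the six slabs are disjoint on the support. Elsewhere $\Theta_\s\le\Psi^*(\xi_\s)$. Adding the seven inequalities, we obtain
$$\int\Psi^*(\xi_P)\,dV_{\G_\nu}\ge9(s_0-2\kappa)^2+18\int_I(\a-\kappa).$$
Let $\nu\to\infty$, then $\kappa\to0$, and then let $I$ increase to $(s_0,c)$. By \eqref{area}, the right-hand side tends to $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $1^\circ$]
Propositions \ref{approx} (with $\omega=1$) and \ref{lower} give $\H^2(F)\ge m$ for all $F\in\F$. We conclude by Proposition \ref{class}.
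\end{proof}

\subsection{The bound on $\d$ is optimal}

\begin{proof}[Proof of Theorem \ref{main}, $3^\circ$]
Let $\d>R_1$. Choose $\lambda\in(R_1,R_3)$ so close to $R_1$ that
$$\lambda':=\lambda+\sqrt{r^2+\lambda^2}-1<\min(\d,c),$$
and set $z_0=\lambda x_1$. For $z\in H_{kl}\cap\bar\cU$ and $0\le t\le1$, set
$$f_t(z)=z+t\Big(z_0-\min\big(1,\tfrac{a_k(z)}{R_3}\big)\la z_0,a_k\ra a_k\Big).$$
These formulas define Lipschitz maps on $Z\cap\bar\cU$. They move points by at most $\lambda$ and preserve $Q(h_1,h_2)$, and the image of $f_1$ is $(Z+z_0)\cap\bar W$. By \eqref{pyth}, $|f_t|^2\le r^2+\lambda^2$.

Let $\Pi$ be the nearest point projection onto $\bar B(0,1)$, and set $\varphi_t=\Pi\circ f_t$. Then $\varphi_t$ takes values in $\bar\cU$, sends $\pa Z$ into $\pa\cU$, and moves points by at most $\lambda'$. Since $r^2+\lambda^2>1$, a part of $(z_0+H_{11})\cap\bar W$ of positive area lies outside the unit ball, where $\Pi$ strictly decreases area. By Lemma \ref{geom}, $\H^2(\varphi_1(Z\cap\bar\cU))<m$.

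We still have to extend $\varphi_t$. Extend $\varphi_t-id$ from $\pa Z$ to a Lipschitz field $X_t$ on $[0,1]\times\pa\cU$, with $X_0=0$ and $|X_t|\le\lambda'$. As $B(0,c)\subset\cU$, the point $z+X_t(z)$ is never $0$, and we let $\varphi_t(z)$ be its radial projection on $\pa\cU$. Set $\varphi_0=id$ on $\bar\cU$. Kirszbraun's theorem, followed by the projection onto the convex set $\bar\cU$, now gives a $\d$-sliding deformation. The set $\varphi_1(Z\cap\bar\cU)$ belongs to both classes.
\end{proof}

\section{The case of equality and uniqueness for $Y\times Y$}

In this section we fix $F\in\F$ with $\H^2(F)=m$, and set $\mu=\H^2\llcorner F$. Call an admissible sequence \emph{minimizing} if $\Ar(\G_\nu)\to m$ and its supports accumulate only in $F$. Such sequences exist by Propositions \ref{approx} and \ref{lower}.

\begin{lem}\label{limit}
Let $V$ be the limit of $V_{\G_\nu}$ along a minimizing sequence.

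$1^\circ$ $V$ is stationary in $W$, and $V$-almost every plane is a product plane.

$2^\circ$ For $t\in J$ and each $l$, we have $\|V\|\{b_l>t\}\le3\int_t^c\a$, and $V$-almost every plane over $\{b_l>t\}$ contains $b_l$. The same holds for each $a_k$.
\end{lem}

\begin{proof}
$1^\circ$ The mass of $V$ is $m$, and $\int\Psi^*(\xi_P)\,dV\ge m$ by Proposition \ref{lower}. So almost all planes are products, by Proposition \ref{point}. Let $X$ be a smooth field with compact support in $W$, and let $f=id+\varepsilon X$ with $|\varepsilon|$ small. Remark \ref{push} gives an admissible sequence whose varifolds tend to $f_\#V$. So $f_\#V$ has mass at least $m$, and $V$ is stationary.

$2^\circ$ Let $s=\a(t)$. Take smooth functions $\chi_1(p),\chi_2(q)$ with values in $[0,1]$, equal to 1 near $\bar T_s$ and near $\bar T'_t$ respectively. Set
$$f(p,q,w)=(\chi_2(q)p,\ \chi_1(p)q,\ w).$$
If $z\in W_{kl}$ and $h_2(z)>t$, then \eqref{corner} gives $h_1(z)<s$ and $b_l(z)\ge t$, and $f$ does not change $q$. The case $h_1(z)>s$ is symmetric, and otherwise $f(z)=z$. Hence $f(W_{kl})\subset\{a_k\ge s\}\cup\{b_l\ge t\}$. So for $s_1<s$, $t_1<t$ and $\nu$ large, the images of the paths of $\G_\nu$ satisfy \eqref{out}. By Remark \ref{push} and \eqref{rect}, we get in the limit
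$$9st\le\int\Psi^*\big(\xi(Df\,u\wedge Df\,v)\big)\,dV,$$
where $(u,v)$ is an orthonormal basis of the plane. We may take $u\in P_1$ and $v\in P_2$. Near each point of $\bar W$ one of $\chi_1,\chi_2$ is identically 1, so $\xi(Df\,u\wedge Df\,v)=\chi_1\chi_2\,u\otimes v$. Thus $9st\le\int\chi_1\chi_2\,d\|V\|$. Shrinking the supports of $\chi_1,\chi_2$, we find
\begin{equation}\label{core}
\|V\|\{h_1\le s,\ h_2\le t\}\ge9st.
\end{equation}

By Lemma \ref{planar} with zero coefficients, the slice at level $b$ in Lemma \ref{slices} has length at least $3(\a(b)-\kappa)$. Let $\pi_P$ be the projection onto $P$. We apply the coarea formula and pass to the limit on closed slabs. This gives
\begin{equation}\label{cap}
\|V\|\{b_l>t\}\ge\int_{\{b_l>t\}}|\pi_Pb_l|\,dV\ge3\int_t^c\a,
\end{equation}
and similarly for $\{a_k>s\}$. The seven sets in question are disjoint in $\bar\cU$, and by \eqref{area} the lower bounds add up to $m$. So all these inequalities are equalities.
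\end{proof}

\begin{lem}\label{weight}
There is a varifold $V$ with the properties of Lemma \ref{limit} such that $\|V\|=\mu$.
\end{lem}

\begin{proof}
The varifolds of mass $m$ that are carried by $F$ and have these properties form a convex, weakly compact set $\mathcal V$. Suppose that $\mu$ is not the weight of one of them. By the Hahn--Banach theorem, there is a continuous $\psi$ with $\int\psi\,d\|V\|>\int\psi\,d\mu$ for all $V\in\mathcal V$. All masses are equal, so we may suppose that $0\le\psi\le1$.

For each $\nu$, apply Proposition \ref{approx} with $\omega=1+\psi/\nu$. By Proposition \ref{lower}, a sufficiently late term $\G_\nu$ of the resulting sequence satisfies
$$\Ar(\G_\nu)\ge m-\nu^{-2},\qquad\Ar(\G_\nu)+\frac1\nu\int\psi\,d\|V_{\G_\nu}\|\le m+\frac1\nu\int\psi\,d\mu+\nu^{-2}.$$
If the terms are taken late enough, they form a minimizing sequence, and $\int\psi\,d\|V_{\G_\nu}\|\le\int\psi\,d\mu+2/\nu$. A subsequential limit lies in $\mathcal V$, which is a contradiction.
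\end{proof}

From now on fix $s\in J$ with $s<s_0$. If $h_1(z)\le\a(t)$, set
$$K(z,t)=(z+Y_1)\cap\{h_1\le\a(t)\}.$$
This tripod has length $3\a(t)$.

\begin{lem}\label{cyl}
For each $l$ there is a point $z_l\perp b_l$, with $h_1(z_l)\le R_3$, such that
$$F^*\cap\{b_l>s\}=\bigcup_{s<t\le c}\big(tb_l+K(z_l,t)\big).$$
\end{lem}

\begin{proof}
Take a minimizing sequence whose varifolds converge, and let $L_\nu(t)$ be the total length of the slices of $\G_\nu$ by $\{b_l=t\}$. As above, $\liminf L_\nu(t)\ge3\a(t)$ for almost every $t\in(s,c)$. By the coarea formula, Fatou's lemma and Lemma \ref{limit}, $\int_s^c\liminf L_\nu\le3\int_s^c\a$. So $\liminf L_\nu=3\a$ almost everywhere.

For such a $t$, take a Hausdorff limit of the components given by Lemma \ref{slices}, along a subsequence that realizes the lower limit. By Go\l\c ab's theorem \cite[Theorem 3.18]{Fa}, we get a continuum in $F\cap\{b_l=t\}$ of length at most $3\a(t)$. It contains points $o_k$ with $a_k(o_k)=\a(t)$. Being arcwise connected \cite[Lemma 3.12]{Fa}, it contains three arcs that join a point $o$ to the $o_k$ and are otherwise disjoint. Since
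$$\sum_k|o_k-o|\ge\sum_k\la a_k,o_k-o\ra=3\a(t),$$
these arcs are segments in the directions $a_k$. Thus $F$ contains $tb_l+K_t$, where $K_t=K(z(t),t)$ and $z(t)\perp b_l$. As $\H^2(F\bs F^*)=0$, Eilenberg's inequality \cite[2.10.25]{Fe} shows that $tb_l+K_t\subset F^*$ for almost every $t$. Let $D$ be a countable dense set of such $t$.

Test the stationarity of the varifold of Lemma \ref{weight} with $\psi b_l$, where $\psi$ has compact support in $W\cap\{b_l>s\}$. The planes there contain $b_l$, so $\int\pa_{b_l}\psi\,d\mu=0$. Hence, in this convex open set, $\mu$ and $F^*$ are invariant in the direction $b_l$. Let $t\in D$ and $s<b\le t$. The set $bb_l+K_t$ lies in the closed unit ball, so $h_2=b$ on it by \eqref{caps}. It therefore lies in $W$, except for finitely many points. It follows that $bb_l+K_t\subset F^*$.

Let $L(b)$ be the length of $\bigcup\{K_t:t\in D,\ t\ge b\}$. This function is nonincreasing, $L\ge3\a$, and
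\begin{equation}\label{full}
\int_s^cL\le\mu\{b_l>s\}\le3\int_s^c\a.
\end{equation}
So $L=3\a$ almost everywhere, and then everywhere by monotonicity. Hence $K_{t'}\subset K_t$ for $t<t'$ in $D$.

At least two arms of $K_{t'}$ are nondegenerate. Otherwise $\pi_1z(t')$ is a vertex of $T_{\a(t')}$, and $F$ has a point whose squared norm is at least $4\a(t')^2+t'^2>r^2+R_1^2=1$. So the inclusion forces $z(t')=z(t)$. Call this point $z_l$. Letting $t\to c$, we get $h_1(z_l)\le R_3$. The set in the statement is contained in $F^*$ and is relatively closed in $\{b_l>s\}$. By \eqref{full}, it carries all of $\mu$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $2^\circ$]
The symmetric version of Lemma \ref{cyl} gives points $z'_k\perp a_k$ that describe $F^*\cap\{a_k>s\}$. We first match the six caps.

Consider the end of the $k$-th arm of $s_0b_l+K(z_l,s_0)$. It is a point of $F^*$ at which $a_k=b_l=s_0>s$. So it also lies in $s_0a_k+z'_k+Y_2$, and on the $l$-th arm, since $h_2(z'_k)<s_0$. Therefore
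$$z_l-z'_k\in\R a_k+\R b_l\quad\text{for all }k,l.$$
In particular $x_k(z_l)=x_k(z'_k)$ for all $k$, so the three $z_l$ have the same $P_1$-component $p_0$. Likewise the $z'_k$ have the same $P_2$-component $q_0$, and all six points have the same $P_3$-component $w_0$. Set $z_0=(p_0,q_0,w_0)$. Then $h_1(z_0),h_2(z_0)\le R_3$, $z_l\in z_0+\R b_l$ and $z'_k\in z_0+\R a_k$. Hence
\begin{equation}\label{ext}
F^*\cap\{\max(h_1,h_2)>s\}\subset Z+z_0.
\end{equation}

We turn to the central part. Let $\chi(p)$ be smooth, with compact support in $T_{s_0}$, and equal to 1 near $\bar T_s$. Let $\psi(q,w)\ge0$ be smooth, with compact support in $T'_{s_0}\times P_3$ disjoint from $(q_0+Y_2)\times\{w_0\}$. The field $X=(\psi\chi\,p,0,0)$ has compact support in $W$. Its divergence on the plane spanned by unit vectors $u\in P_1$ and $v\in P_2$ is $\psi\,\pa_u(\chi\la p,u\ra)$. This equals $\psi$ where $h_1\le s$. At the other points of $F^*$, both it and $\psi$ vanish, by \eqref{ext}. So Lemma \ref{weight} gives $\int\psi\,d\mu=0$.

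Thus $q\in q_0+Y_2$ and $w=w_0$ on $F^*\cap\{h_2<s_0\}$. Symmetrically, $p\in p_0+Y_1$ on $F^*\cap\{h_1<s_0\}$. With \eqref{ext}, we obtain
$$F^*\subset(Z+z_0)\cap\bar\cU\subset(Z+z_0)\cap\bar W.$$
The last set is reduced and has measure $m=\H^2(F^*)$, by Lemma \ref{geom}. Since $F^*$ is closed, the three sets coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $E$ be a $G$-topological competitor for $Z$ in $B$. After a dilation we may suppose that $\bar B\subset\cU$. Then $E\cap\bar\cU$ is a sliding competitor, with $\varphi_t=id$, and Theorem \ref{main} gives $\H^2(E\cap B)\ge\H^2(Z\cap B)$.

If equality holds and $E$ is reduced, then $E\cap\bar\cU=(Z+z_0)\cap\bar\cU$ for some $z_0$. But $E=Z$ near $\pa\cU$. Comparing the singular half lines there, we get $z_0\in\R a_k$ for all $k$. So $z_0=0$ and $E=Z$.
\end{proof}

\end{document}
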